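\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem*{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\xc}{\xi_{\mathrm{can}}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Montesinos Knots with Unknotting Number One: the $L$-space Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Montesinos knots of length three which have unknotting number one and whose double branched cover is an $L$-space. The answer is the one conjectured by Torisu. This extends the theorem of Buck, Gibbons and Staron from two families of pretzel knots to arbitrary rational tangles, and it covers every quasi-alternating Montesinos knot of length three. More generally, a small Seifert fibred $L$-space which is a half-integral surgery on a knot in $S^3$ is also such a surgery on a torus knot or a cable of a torus knot. Issa and McCoy proved this except for one family, to which Donaldson's theorem does not apply. We settle that family by finding an exceptional sphere in a symplectic $4$-manifold with $b^+=1$.
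\end{abstract}

\maketitle

\section{Introduction}

A non-trivial knot $K$ has unknotting number $u(K)=1$ if a single crossing change turns it into the unknot. By a theorem of Montesinos \cite{Montesinos}, its double branched cover $\Sigma(K)$ is then a half-integral surgery on a knot in $S^3$. Many obstructions to $u(K)=1$ come from this fact, and they are strongest when $\Sigma(K)$ is an $L$-space.

Buck, Gibbons and Staron \cite{BGS} applied such obstructions to the pretzel knots $P(p,q,2m)$. They reduced the problem to four families and solved it for the two with $p+q=0,-2$. In these, the only knots with unknotting number one that are not $2$-bridge are $P(3,-3,2)$ and its mirror. Both families have $L$-space covers. We show that this property alone is enough for a classification, whatever the three tangles may be.

Write $M(r_1,r_2,r_3)$ for the closure of the sum of three rational tangles with non-integral slopes $r_i$, so that $P(p_1,p_2,p_3)=M(1/p_1,1/p_2,1/p_3)$. Integers can be moved from one slope to another without changing the knot. We say that a knot has \emph{Torisu form} if it can be written
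$$M\left(\frac{b_1}{a_1},\frac{b_2}{a_2},\frac{2k^2}{2kj\pm1}\right),\qquad |a_1b_2+a_2b_1|=1,\quad \gcd(j,k)=1 .$$

\subsection{Main Results}

\begin{mthm}
Let $K$ be a Montesinos knot of length three such that $\Sigma(K)$ is an $L$-space. Then the following are equivalent:
\begin{enumerate}
\item $u(K)=1$;
\item $\Sigma(K)$ is a half-integral surgery on a knot in $S^3$;
\item $K$ has Torisu form.
\end{enumerate}
\end{mthm}

The hypothesis holds for all quasi-alternating $K$ \cite{OSBranched}, and it is easy to test. By \cite{LS}, it fails exactly when, up to reflection and reordering, $K=M(r_1,r_2,r_3-1)$ with
\begin{equation}\label{nonL}
0<r_1<\frac hm,\qquad 0<r_2<\frac{m-h}{m},\qquad 0<r_3<\frac1m
\end{equation}
for some coprime integers $0<h<m$. The two cases settled in \cite{BGS} are contained in the following consequence.

\begin{cor}\label{pretzel}
Let $K=P(p_1,p_2,p_3)$ with all $|p_i|\geq2$, and suppose $\Sigma(K)$ is an $L$-space. Then $u(K)=1$ if and only if $K$ is $P(3,-3,2)$ or its mirror.
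\end{cor}

The Main Theorem follows from a statement about Dehn surgery.

\begin{thm}\label{surgery}
Let $Y$ be an $L$-space which is Seifert fibred over $S^2$ with three exceptional fibres. If $Y$ is a half-integral surgery on a knot in $S^3$, then it is a half-integral surgery on a torus knot or on a cable of a torus knot.
\end{thm}

Orient $Y$ so that the surgery slope is positive. The problem divides according to the signed central weight $e(Y)$ of the definite plumbing bounded by $Y$ (see Section \ref{s:plumb}). The table records where the conclusion of Theorem \ref{surgery} is now known.

\begin{center}
\begin{tabular}{c||c|c}
Family & $Y$ an $L$-space & $Y$ not an $L$-space\\
\hline\hline
$e\leq-2$ or $e\geq3$ & Issa--McCoy \cite{IM} & Issa--McCoy \cite{IM}\\
$e=2$ & this paper & open\\
$e=\pm1$ & does not occur & open
\end{tabular}
\end{center}

\subsection{Motivation}

Montesinos knots of length at most two are $2$-bridge, and those with unknotting number one were found by Kanenobu and Murakami \cite{KM}. Those of length at least four never have unknotting number one \cite{Motegi}. For length three there is the following prediction, which also motivated \cite{BGS}.

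\begin{conj}[Torisu \cite{Torisu}]\label{conj}
A Montesinos knot of length three has unknotting number one if and only if it has Torisu form.
\end{conj}

Torisu proved the ``if'' direction. He also showed that the converse would follow if non-integral Seifert fibred surgeries occurred only on torus knots and their cables. McCoy \cite{McCoy} classified the alternating knots with unknotting number one using Greene's changemaker method \cite{Greene}. The closest work to ours is that of Issa and McCoy, who extended this method to prove the following.

\begin{thm}[{\cite[Theorem 1.1]{IM}}]\label{IM}
Let $Y$ be Seifert fibred over $S^2$ with three exceptional fibres and $e(Y)\notin\{-1,1,2\}$. If $Y$ is a positive non-integral surgery on a knot in $S^3$, then it is the same surgery on a torus knot or a cable of a torus knot.
\end{thm}

When $e(Y)=2$, the plumbing and the trace of the surgery are both positive definite fillings of $Y$. Gluing them gives an indefinite manifold, so no changemaker lattice is available. Our substitute is to make the glued manifold symplectic.

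Several ideas are borrowed. Hedden and Plamenevskaya \cite{HP} observed that the dual of an $L$-space surgery supports tight contact structures for both orientations. Gluing along a fibration is due to Eliashberg \cite{Eliashberg} and Kronheimer and Mrowka \cite{KrM}. Caps that pair negatively with the canonical class were used to study fillings by Li, Mak and Yasui \cite{LMY}. The goal of Section \ref{s:shape} is modelled on the marker vertices of \cite{McCoy}, and an inequality like Lemma \ref{box} plays a central part in \cite{IM}.

\subsection{Organisation}

Section \ref{s:prelim} collects what we need about plumbings and correction terms. In Section \ref{s:short} we represent the core of the surgery by a vector of square just over $\frac12$ in the dual of the plumbing lattice. In Section \ref{s:shape} we show that this vector is dual to a vertex or to an edge. Section \ref{s:proof} turns the vertex or edge into a cable knot and completes the proofs. Section \ref{s:remarks} describes what remains open.

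\section{Preliminary Work: Plumbings and Correction Terms}\label{s:prelim}

\subsection{Plumbings}\label{s:plumb}

Let $Y$ be a rational homology sphere which is Seifert fibred over $S^2$ with three exceptional fibres. Exactly one of $\pm Y$ bounds a positive definite plumbing on a three-legged star $\Gamma$ whose leg weights are at least $2$. Let $e$ be the weight of the centre $v_0$, and put $e(Y)=\pm e$ accordingly.

Suppose that $Y$ is the one that does. The weights $w_v$ along the $i$th leg are the Hirzebruch--Jung continued fraction of some $a_i/q_i>1$. We have
$$\varepsilon:=e-\sum q_i/a_i>0,\qquad |H_1(Y)|=a_1a_2a_3\,\varepsilon .$$
Let $\Lambda$ be the lattice spanned by the vertices, with $\pr vv=w_v$, with $\pr v{v'}=-1$ for adjacent vertices, and with all other products zero. Let $\{v^*\}$ be the dual basis of $\Lambda^*$, so that $\Lambda^*/\Lambda\cong H_1(Y)$. For $z\in\Lambda^*$ we write $z^2=\pr zz$ and $z=\sum z_vv$, and $z>0$ means that $z\neq0$ and all $z_v\geq0$.

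Define $\xc\in\Lambda^*$ by $\pr\xc v=w_v-2$, and put $\chi(z)=\frac12(z^2-\pr\xc z)$. Then $\chi(v)=1$ for every vertex, and $\chi(z+z')=\chi(z)+\chi(z')+\pr z{z'}$.

\begin{thm}[Artin \cite{Artin}, Pinkham \cite{Pinkham}, N\'emethi \cite{Nemethi}]\label{rational}
The following are equivalent:
\begin{enumerate}
\item $Y$ is an $L$-space;
\item $\chi(z)\geq1$ for all $z>0$ in $\Lambda$;
\item $\Delta(t):=et+1-\sum_i\lceil tq_i/a_i\rceil\geq0$ for all integers $t\geq1$.
\end{enumerate}
\end{thm}

Taking $t=1$ shows that an $L$-space has $e\geq2$. By Theorem \ref{IM}, only $e(Y)=2$ remains. \emph{From now until the end of Section \ref{s:cable}, we assume that}
$$Y=S^3_{p/2}(\kappa)\text{ is an $L$-space},\qquad p=2n+1>0,\qquad e(Y)=2 .$$
The knot $\kappa$ is non-trivial, since $Y$ is not a lens space. Let $g$ be its genus. Then $p/2\geq2g-1$ \cite{OSRational}, so
$$n\geq2g-1\geq1,\qquad p\geq4g-1 .$$
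Let $x\in\Lambda^*/\Lambda$ be the class of the core of the surgery solid torus. It is a generator.

\subsection{Correction Terms}

A covector $\xi\in\Lambda^*$ is \emph{characteristic} if $\pr\xi v\equiv w_v \pmod 2$ for all $v$. The classes of characteristic covectors modulo $2\Lambda$ are the $\mathrm{Spin}^c$-structures on $Y$. By \cite{OSPlumbed},
\begin{equation}\label{dplumb}
d(\s):=d(Y,\s)=\min_{\xi\in\s}\tfrac14\left(\xi^2-|\Gamma|\right).
\end{equation}
We call $\xi$ \emph{short} if it attains this minimum. Put $\chi_\xi(z)=\frac12(z^2-\pr\xi z)$, which is an integer for $z\in\Lambda$. Since $(\xi-2z)^2=\xi^2+8\chi_\xi(z)$, the covector $\xi$ is short if and only if $\chi_\xi\geq0$ on $\Lambda$.

The surgery gives a second formula \cite{NiWu}. Label the $\mathrm{Spin}^c$-structures by $\Z/p$ in the usual way, so that $i\mapsto i+1$ is translation by $\pm x$. The spin structure has label $n+1$, and for $0\leq i\leq n+1$,
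\begin{equation}\label{dsurg}
d(i)=d(p+1-i)=\frac{(2i-p-1)^2}{8p}-\frac{1+(-1)^i}{4}-2V_{\lfloor i/2\rfloor}.
\end{equation}
Here the $V_j=V_j(\kappa)$ are integers with $V_j-V_{j+1}\in\{0,1\}$, and $V_j=0$ for $j\geq g$.

\begin{lem}\label{diffs}
For every $\s$ we have
\begin{enumerate}
\item $|d(\s+x)-d(\s)|\leq1+(2g-1)/p$;
\item $d(\s+x)+d(\s-x)-2d(\s)\leq1+1/p$.
\end{enumerate}
The spin structure has $d=0$ if $p\equiv1\pmod4$, and $d=-\frac12$ if $p\equiv3\pmod 4$.
\end{lem}

\begin{proof}
Let $\delta_i=d(i+1)-d(i)$, so that $\delta_{p-i}=-\delta_i$. For $0\leq i\leq n$, formula \eqref{dsurg} gives $\delta_i=i/p$ when $i$ is even and $\delta_i=i/p\pm1$ when $i$ is odd. The plus sign can occur only if $i\leq 2g-1$. This proves (1). It also gives $\delta_i-\delta_{i-1}=1/p\pm1$ for $1\leq i\leq n$, and $\delta_{n+1}-\delta_n=-2\delta_n\leq1+1/p$. By symmetry (2) follows. The last claim holds because $\lfloor(n+1)/2\rfloor\geq g$.
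\end{proof}

\subsection{A Supply of Short Covectors}

Call $z\in\Lambda$ an \emph{Artin cycle} if $z>0$ and $\chi(z)=1$. By Theorem \ref{rational}, the support of an Artin cycle is connected. The sum of the vertices of any path is an Artin cycle. Let $\B$ be the set of characteristic $\xi$ with $|\pr\xi v|\leq w_v-2$ for all $v$.

Any $z\in\Lambda$ is a difference $z^+-z^-$ of non-negative vectors with disjoint supports. Since $\pr{z^+}{z^-}\leq0$, we have
\begin{equation}\label{split}
\chi_\xi(z)\geq\chi_\xi(z^+)+\chi_\xi(-z^-).
\end{equation}

\begin{lem}\label{box}
If $\xi\in\B$ and $0\neq z\in\Lambda$, then $\chi_\xi(z)\geq1$, with equality only if $z$ or $-z$ is an Artin cycle. In particular, $\xi$ is the only short covector in its class.
\end{lem}

\begin{proof}
For $z>0$ we have $\chi_\xi(\pm z)\geq\chi(z)\geq1$. Now apply \eqref{split}.
\end{proof}

We need one short covector outside $\B$.

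\begin{lem}\label{leaf}
There is a leaf $u$ of $\Gamma$ such that $\chi(z)\geq z_u$ for all $z>0$ in $\Lambda$. For such a leaf, $\xc+2u^*$ is short.
\end{lem}

\begin{proof}
The second claim follows from the first and \eqref{split}. Put $r_i=1-q_i/a_i$. Then
$$\Delta(t)=1-t+\sum\lfloor tr_i\rfloor=1+t\varepsilon-\sum\{tr_i\}.$$

Suppose first that $\Delta(a_i)\geq1$ for some $i$. Since $\{\cdot\}$ is subadditive, $\Delta(t)\geq1$ for every positive multiple $t$ of $a_i$. Attach a new vertex $u'$ of very large weight to the leaf $u$ of the $i$th leg. This increases $q_i/a_i$ very slightly. For $t$ in any fixed bounded range, it lowers $\Delta(t)$ by one when $a_i\mid t$ and does nothing otherwise. For large $t$, the value $\Delta(t)$ stays positive because $\varepsilon>0$. So Theorem \ref{rational} applies to the new graph, and gives $1\leq\chi(z+u')=\chi(z)+1-z_u$, as required.

It remains to rule out $\Delta(a_1)=\Delta(a_2)=\Delta(a_3)=0$. Assume this. For $0<t<a_i$ we have $\lfloor a_ir_j\rfloor\geq\lfloor tr_j\rfloor+\lfloor(a_i-t)r_j\rfloor$, strictly when $j=i$. Hence $\Delta(a_i)\geq\Delta(t)+\Delta(a_i-t)$, and so
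\begin{equation}\label{flat}
\Delta(t)=0\quad\text{for }1\leq t\leq\max a_i .
\end{equation}

Order the legs so that $r_1\geq r_2\geq r_3$, and let $m=\lceil1/r_3\rceil\leq a_3$. By \eqref{flat}, the sum $\lfloor tr_1\rfloor+\lfloor tr_2\rfloor$ equals $t-1$ for $t<m$, and equals $m-2$ for $t=m$. So the interval $(r_1,1-r_2)$ contains a fraction $h/m$, and none of smaller denominator. This fraction is the mediant of Farey neighbours
$$h_1/m_1\leq r_1,\qquad h_2/m_2\geq1-r_2 .$$
As $r_1,r_2\geq1/m$, we have $2\leq h\leq m-2$, so $h_1\geq1$ and $m_2-h_2\geq1$. Therefore
$$(m+1)r_1\geq h+\frac{h_1-1}{m_1}\geq h,\qquad (m+1)r_2\geq m-h+\frac{m_2-h_2-1}{m_2}\geq m-h ,$$
which gives $\Delta(m+1)\geq1$. By \eqref{flat}, all $a_i\leq m$. This forces $r_1=h_1/m_1$, $1-r_2=h_2/m_2$ and $r_3=1/m$. Thus $r_1+r_2=1-1/(a_1a_2)$ and $r_3=1/(a_1+a_2)$. By \cite{Moser}, $Y$ is the $(2\gamma-1)$-surgery on the positive torus knot $T=T(a_1,a_2)$, whose genus we denote by $\gamma$. The spin structure then has
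$$d=\tfrac12(\gamma-1)-2V_0(T).$$

Now $V_0(T)$ is the number of pairs $(i,j)$ of non-negative integers with $ia_1+ja_2<\gamma$, and exactly $\gamma$ pairs have $ia_1+ja_2<2\gamma$. The map $(i,j)\mapsto(\lfloor i/2\rfloor,\lfloor j/2\rfloor)$ sends the second set to the first, and is at most four-to-one. Say $a_1<a_2$, and let $i$ be maximal with $ia_1<\gamma$. Then $(2i+1)a_1+a_2>2\gamma$, so $(i,0)$ has fewer than four preimages. Hence $4V_0(T)>\gamma$ and $d<-\frac12$. This contradicts Lemma \ref{diffs}.
\end{proof}

\section{The Case $e=2$: A Short Representative of the Core}\label{s:short}

The goal of this section is the following proposition.

\begin{prop}\label{shortvec}
There are $y\in\Lambda^*$ representing $\pm x$, and $\xi_0\in\B$, such that
$$y^2=\frac{p+1}{2p},\qquad \pr{\xi_0}y=1-\frac{n+2-2g}{p}.$$
\end{prop}

Let $P$ be the negative definite plumbing with boundary $-Y$. We will find $y$ by embedding $P$ in a closed symplectic manifold.

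\subsection{A Tight Contact Structure on $-Y$}

Since $\kappa$ has a positive $L$-space surgery, it is fibred \cite{Ni}, and its open book $(F,\varphi)$ supports the standard contact structure on $S^3$ \cite{Hedden}. We have $-Y=S^3_{-p/2}(\overline\kappa)$. This is the union of the mapping torus of $\varphi^{-1}$ and a solid torus $H$. Let $\mu,\lambda$ be the meridian and longitude of $\overline\kappa$, with angular coordinates $\theta,\psi$.

Choose a Thurston--Winkelnkemper contact form $\alpha$ on the mapping torus, equal to $r\,d\psi+C\,d\theta$ near the boundary, where $r$ increases outwards and $C$ is large. Extend $\alpha$ over $H$ by the same formula, collapsing the slope $2\lambda-p\mu$ at $r=pC/2$. On $H$, the Reeb orbits form a Seifert fibration with regular fibre $\mu$, in which the core has multiplicity two. The contact structure $\zeta=\ker\alpha$ is supported, in the sense of \cite{BEV}, by the rational open book whose page is $F$ and whose binding is the core of $H$.

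\begin{lem}\label{stein}
The contact manifold $(-Y,\zeta)$ is filled by a Stein structure on $P$ whose canonical class $\xi_0$ lies in $\B$.
\end{lem}

\begin{proof}
The core of $H$ lies in an $L$-space and has an $S^3$ surgery, and its order $p$ exceeds $2g-1$. So it is Floer simple, meaning that its knot Floer homology has the same rank as $\widehat{HF}(Y)$ \cite[Proposition 4.1]{NiVafaee}. By \cite[Theorem 1.1]{HP}, the contact invariant of $\zeta$ is the image in $\widehat{HF}(Y)$ of the generator of the lowest level of the knot filtration. For a Floer simple knot this image is non-zero, so $\zeta$ is tight.

Ghiggini \cite[Theorem 1.3]{Ghiggini} proved that every tight contact structure on a small Seifert $L$-space with normalised Euler number $-2$ comes from Legendrian surgery on the plumbing link. This applies to $-Y$. A Legendrian unknot with $tb=1-w_v$ has rotation number at most $w_v-2$ in absolute value, so $\xi_0\in\B$.
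\end{proof}

The form $\alpha$ is also adapted to an ordinary open book, whose binding is the core of $H$ together with $n$ regular fibres in $H$. To see this, extend the fibration $\theta$ of the mapping torus by $\theta+f(r,\psi)$. Here $f$ is a circle-valued function on the $(r,\psi)$-annulus with $n$ punctures. It vanishes near $\partial H$, equals $n\psi$ near the core, and winds once about each puncture. The pages are transverse to the Reeb field. They meet the $n$ fibres in the class $\mu$. They meet the core in the class $\lambda-n\mu$, which runs $p-2n=1$ times along it. So the binding consists of positively oriented Reeb orbits. The monodromy is $\varphi^{-1}\tau_0^2\tau_1\cdots\tau_n$, where the $\tau_i$ are the right-handed boundary twists and $\tau_0$ corresponds to the core.

\subsection{A Closed Symplectic Manifold}

Attach $2$-handles to a symplectic filling along all the binding components of a supporting open book, using the page framing. After a deformation, the symplectic form extends over the handles. It is positive on their co-cores and on the capped pages, which fibre the new boundary. (See \cite{Eliashberg} and \cite[Theorem 5]{Wendl}. The construction is made separately near each binding component.)

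Apply this to $B^4$ with the open book $(F,\varphi)$, and to $P$ with the ordinary open book above. We obtain symplectic manifolds $X_1$ and $X_2$ with boundaries $S^3_0(\kappa)$ and $-S^3_0(\kappa)$. Both are fibred by the closed genus $g$ surface $\widehat F$. Let $X=X_1\cup X_2$.

The complement $W$ of $P$ in $X$ is obtained from $B^4$ by attaching handles along $\kappa$ with framing $0$, along $n$ meridians with framing $-1$, and along one meridian with framing $-2$. The meridional handles are the handles of $X_2$ turned upside down. They give disjoint spheres $E_1,\dots,E_n$ and $\rho$, with $E_i^2=-1$ and $\rho^2=-2$. Each sphere is the union of a co-core in $X_2$ and a parallel copy of the co-core in $X_1$, and it meets $\widehat F$ once.

To make $X$ symplectic, rescale so that $\widehat F$ has the same area on both sides. As $H^2(S^3_0(\kappa);\mathbb R)\cong\mathbb R$, the two boundary forms are then $\omega$ and $\omega+d\beta$ for some $\beta$. Insert a long neck $[0,R]\times S^3_0(\kappa)$ with the form
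$$\omega+d(b(t)\beta)+dt\wedge d\theta,$$
where $b$ increases slowly from $0$ to $1$. This form is symplectic. It is positive on the fibres, and on the annuli swept out by slowly moving sections. Hence we may take $\widehat F$, the $E_i$ and $\rho$ to be symplectic surfaces that meet positively.

Smoothing $\widehat F\cup E_1\cup\dots\cup E_n$ gives a symplectic surface $S$ of genus $g$, with
$$S^2=n,\qquad S\cdot\rho=1,\qquad S\cdot E_i=0 .$$
By adjunction, the canonical class satisfies
$$K_X\cdot S=2g-2-n<0,\qquad K_X\cdot\rho=0 .$$
The lattice $H_2(W)$ is the orthogonal sum of the span of the $E_i$ and the span of $S,\rho$. The Gram matrix of the latter, and its inverse, are
$$\begin{pmatrix}n&1\\1&-2\end{pmatrix},\qquad \frac1p\begin{pmatrix}2&1\\1&-n\end{pmatrix}.$$
In particular $b^+(X)=1$. Also $b_1(X)=0$.

\subsection{The Proof of Proposition \ref{shortvec}}

Consider the classes $z\in H_2(X)\cong H^2(X)$ with $z\cdot S=z\cdot E_i=0$ and $z\cdot\rho=\pm1$. The belt circle of the $(-2)$-framed handle is the core of $H$. By the Mayer--Vietoris sequence, the restriction $y(z)\in\Lambda^*$ of $z$ to $P$ therefore ranges over the whole coset $\pm x$, for a suitable orientation of $x$. The inverse matrix above gives
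\begin{equation}\label{products}
z^2=-\frac np-y(z)^2,\qquad K_X\cdot z=\pm\frac{2g-2-n}{p}-\pr{\xi_0}{y(z)} .
\end{equation}

Let $\s$ be the class of $\xi_0$. For each sign, choose $z_\pm$ so that $\xi_0-2y(z_\pm)$ is short. As $\xi_0$ is short, \eqref{dplumb} gives
$$y(z_\pm)^2-\pr{\xi_0}{y(z_\pm)}=d(\s\mp x)-d(\s).$$
Put $I(z)=z^2-K_X\cdot z$, which is an even integer. By \eqref{products} and Lemma \ref{diffs}(2),
$$I(z_+)+I(z_-)=-\frac{2n}{p}-\big(d(\s+x)+d(\s-x)-2d(\s)\big)\geq-\frac{2n}p-1-\frac1p=-2 .$$
So one of the two classes, say $z$, has $I(z)\geq0$.

We now use Taubes's theorem together with the wall-crossing formula \cite{Taubes,LiLiu}. On a closed symplectic $4$-manifold with $b_1=0$ and $b^+=1$, if $I(z)\geq0$ and $J$ is a compatible almost complex structure, then $z$ or $K_X-z$ is a non-negative sum of classes of $J$-holomorphic curves. After a small isotopy, choose $J$ so that $S$ and $\rho$ are holomorphic and $J$ is generic elsewhere. Since $S^2>0$, every irreducible $J$-holomorphic curve $C$ has $C\cdot S\geq0$. But $(K_X-z)\cdot S<0$, so it is $z$ which is such a sum.

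As $z\cdot S=0$, each curve $C$ in this sum has $C\cdot S=0$. So $C$ is neither $S$ nor $\rho$, and $C^2<0$ because $b^+=1$. By genericity and the adjunction formula, $C$ is an exceptional sphere. Each $C$ meets $\rho$ non-negatively and $z\cdot\rho=\pm1$. Hence one of them, say $E$, has $E\cdot\rho=1$.

The classes $E$ and $E_i$ have square $-1$ in the negative definite lattice $S^\perp$, and $E\neq\pm E_i$. So $E\cdot E_i=0$, and \eqref{products} applies to $E$. With $y=y(E)$, the equations $E^2=K_X\cdot E=-1$ are exactly those claimed. \qed

\section{The Case $e=2$: The Shape of the Short Representative}\label{s:shape}

Fix $y$ and $\xi_0$ as in Proposition \ref{shortvec}. Note that $2y^2=1+1/p$ and $p\geq3$. We aim to prove the following.

\begin{prop}\label{shape}
Up to sign, $y$ is either $v^*$ for a vertex $v$, or $v^*-v'^*$ for adjacent vertices $v,v'$. Moreover, $|\pr\xi y|\leq1-1/p$ for all $\xi\in\B$.
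\end{prop}

\subsection{Pairings with Short Covectors}

\begin{lem}\label{tight}
Every short $\xi$ has $|\pr\xi y|\leq2$. If $z\in\Lambda$, and both $\xi$ and $\xi-2z$ are short, then either $|\pr yz|\leq1$, or else $\xi=z$ and $p\equiv3\pmod4$.
\end{lem}

\begin{proof}
Let $\s$ and $\s'$ be the classes of $\xi$ and $\xi-2y$. By \eqref{dplumb}, $d(\s')\leq d(\s)-\pr\xi y+y^2$. Lemma \ref{diffs}(1) then gives
$$\pr\xi y\leq y^2+1+\frac{2g-1}p=2-\frac{p+1-4g}{2p}\leq2 .$$
Since $-\xi$ is also short, the first claim follows.

Suppose that $\pr\xi y=2$. Then $p=4g-1$ and $\xi-2y$ is short. Also $\pr{\xi-2y}y=1-1/p=\pr{\xi_0}y$. As $y$ generates $\Lambda^*/\Lambda$, the covectors $\xi-2y$ and $\xi_0$ lie in the same class. By Lemma \ref{box} they are equal. So at most one short covector pairs with $y$ to give $2$.

Now if $|\pr yz|\geq2$, then $\xi$ and $\xi-2z$ pair with $y$ to give $2$ and $-2$ in some order. By uniqueness they are negatives of each other, which says that $\xi=z$.
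\end{proof}

\begin{lem}\label{artin}
Every Artin cycle $z$ has $|\pr yz|\leq1$.
\end{lem}

\begin{proof}
Let $u$ be the leaf from Lemma \ref{leaf}, and let $\eta=\xc+2u^*$. Follow the path from $u$ to the support of $z$, and let $a$ be the first vertex of the support that it reaches. Let $\pi$ be the sum of the vertices before $a$, so $\pi=0$ if $a=u$.

If $\pi\neq0$, then $\chi(\pi+z)=2-z_a$, so $\pi+z$ is an Artin cycle. In either case $\pi+z$ is an Artin cycle whose coefficient at $u$ is $1$. Hence $\chi_\eta(\pi)=\chi_\eta(\pi+z)=0$. So $\eta-2\pi$ and $\eta-2\pi-2z$ are both short. By Lemma \ref{tight}, we need only exclude $z=\eta-2\pi$.

In that case $\pr za=w_a$, so $\chi(z-a)=0$, and therefore $z=a$. Let $v$ be a vertex which is not on the path from $u$ to $a$. Then $\pr zv\leq0$, with strict inequality if $v$ is adjacent to $a$. On the other hand $\pr{\eta-2\pi}v\geq0$, with strict inequality if $v$ is adjacent to $\pi$. So no such $v$ is adjacent to the path. Then $\Gamma$ is a path, which is absurd.
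\end{proof}

\begin{lem}\label{shift}
If $\xi\in\B$, then $\xi\pm2y$ are short.
\end{lem}

\begin{proof}
As $\B=-\B$, it is enough to treat $\xi+2y$. Suppose this is not short, and choose $z\in\Lambda$ so that $\xi+2y-2z$ is short. Then $z\neq0$ and $\chi_\xi(z)<\pr yz$. By Lemma \ref{tight},
$$-2\leq\pr{\xi+2y-2z}y\leq2+\left(1+\tfrac1p\right)-2\pr yz ,$$
so $\pr yz\leq2$. By Lemma \ref{box} we must have $\chi_\xi(z)=1$ and $\pr yz=2$, and $z$ or $-z$ is an Artin cycle. This contradicts Lemma \ref{artin}.
\end{proof}

\subsection{The Proof of Proposition \ref{shape}}

The bound $|\pr\xi y|\leq1-1/p$ follows from Lemmas \ref{tight} and \ref{shift}.

Write $y=\sum\sigma_vv^*$. Vertices are Artin cycles, and so are sums of two adjacent vertices. By Lemma \ref{artin}, each $\sigma_v$ is $0$ or $\pm1$, and adjacent non-zero coefficients have opposite signs. Since $\Gamma$ is a tree and $y\neq0$, it suffices to show that any two vertices with non-zero coefficients are adjacent.

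Suppose that $v,v'$ are distinct and not adjacent, with $\sigma_v,\sigma_{v'}\neq0$. Let $w,w'$ be their weights, and put $z=\sigma_vv+\sigma_{v'}v'$. Take any $\xi\in\B$ with
$$\pr\xi v=\sigma_v(w-2),\qquad\pr\xi{v'}=\sigma_{v'}(w'-2).$$
Then $\xi+2y$ is short and $\chi_{\xi+2y}(z)=0$, so $\xi+2y-2z$ is short as well. Since $\pr yz=2$, Lemma \ref{tight} shows that $\xi+2y=z$ and $p\equiv3\pmod4$.

In particular, there was only one choice for $\xi$. So every other vertex $t$ has weight $2$, and $\pr zt=2\sigma_t$ is even. It follows that $v$ and $v'$ have the same neighbours. They are therefore leaves adjacent to $v_0$, and
$$y=\sigma_vv^*+\sigma_{v'}v'^*+\sigma_0v_0^*,\qquad\sigma_0=-\tfrac12(\sigma_v+\sigma_{v'}).$$
The third leg consists of $a-1$ vertices of weight $2$, for some $a\geq2$.

The short covector $z$ lies in $\Lambda$, so it represents the spin structure. By \eqref{dplumb} and Lemma \ref{diffs}, $\frac14(w+w'-a-2)=-\frac12$. Thus $a=w+w'$. Put $R=ww'$. Then $p=aR\varepsilon=(a+1)R-a^2$, and
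$$y^2=\frac1w+\frac1{w'}+\frac1\varepsilon\left(\frac{\sigma_v}w+\frac{\sigma_{v'}}{w'}+\sigma_0\right)^2 .$$
We compare this with $2py^2=p+1$.
\begin{enumerate}
\item If $\sigma_v=-\sigma_{v'}$, then $py^2=a(a-3)$, and we obtain $(a+1)(R-3a+9)=8$. As $a\geq4$, this gives $a=7$ and $ww'=13$.
\item If $\sigma_v=\sigma_{v'}$, then $py^2=a(R-a+1)$, and we obtain $R=a-1$. That is, $(w-1)(w'-1)=0$.
\end{enumerate}
Both are impossible, since $w,w'\geq2$. \qed

\section{The Proof of the Main Theorem}\label{s:proof}

\subsection{Recovering a Cable Knot}\label{s:cable}

Renumber the legs so that the vertices in Proposition \ref{shape} lie on the chain $v_0,v_1,\dots,v_l$ formed by the centre and the third leg. After changing the sign of $y$ if necessary, either $y=v_j^*$ (the \emph{vertex case}) or $y=v_j^*-v_{j+1}^*$ (the \emph{edge case}).

Let $Z$ be the exterior in $Y$ of the third exceptional fibre. Choose coordinates on $H_1(\partial Z)$ in which the filling $Z(A,B)$ is obtained by replacing $a_3/q_3$ with $A/B$. This filling has first homology of order $|\ell(A,B)|$, where
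$$\ell(A,B)=(2a_1a_2-a_2q_1-a_1q_2)A-a_1a_2B .$$
Put $c_0=(0,-1)$, $c_1=(1,0)$ and $c_{i+1}=w_{v_i}c_i-c_{i-1}$. Then $\det(c_i,c_{i+1})=1$ and $c_{l+1}=(a_3,q_3)$. Let $m_i=\ell(c_i)$ and $N_i=\det(c_i,c_{l+1})$, so that $m_0=a_1a_2$ and $N_0>N_1>\dots>N_l=1$. We have
$$c_{l+1}=N_ic_{i+1}-N_{i+1}c_i,\qquad p=N_im_{i+1}-N_{i+1}m_i .$$
The numbers $m_i$ and $N_i$ are the determinants of the parts of $\Gamma-v_i$ on the inner and outer sides of $v_i$. Let $t_1,t_2$ be the leaves of the first two legs. Cramer's rule gives
\begin{equation}\label{cramer}
p\pr{v_i^*}{v_{i'}^*}=m_iN_{i'}\ \ (i\leq i'),\qquad p\pr{t_1^*}{v_i^*}=a_2N_i,\qquad p\pr{t_2^*}{v_i^*}=a_1N_i .
\end{equation}

Define a primitive class $c$ and an integer $k\geq1$ by the table below, and put $m=\ell(c)$. The fourth column follows from \eqref{cramer}, and the fifth from $2py^2=p+1$.

\begin{center}
\begin{tabular}{c||c|c|c|c}
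Case & $c$ & $k$ & $py^2$ & $p$\\
\hline\hline
vertex & $c_j$ & $N_j$ & $km$ & $2km-1$\\
edge & $c_{j+1}-c_j$ & $N_j-N_{j+1}$ & $p-km$ & $2km+1$
\end{tabular}
\end{center}

In both cases $m\geq1$ and $|\det(c,c_{l+1})|=k$. Let $c'=c_{l+1}-2kc$. Then $\ell(c')=\pm1$, so $Y'=Z(c')$ is an integral homology sphere. In particular $a_1$ and $a_2$ are coprime.

Let $\kappa'\subset Y'$ be a curve of slope $c$ on $\partial Z$. It is a $(k,\pm m)$-cable of the core of the filling solid torus. The square of a Dehn twist along $c$ carries $c'$ to $c_{l+1}$. Hence
$$Y=Y'_{\pm p/2}(\kappa').$$

\begin{lem}\label{genus}
The genus of $\kappa'$ satisfies $4g(\kappa')\leq p+1$.
\end{lem}

\begin{proof}
Put $\Theta=a_1a_2-a_1-a_2$. The manifold $Z$ contains a horizontal surface of Euler characteristic $-\Theta$ with connected boundary. The usual Seifert surface for a cable then gives
$$2g(\kappa')-1\leq k\Theta+(k-1)m .$$
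We must show that the right side is at most $n$. That is, we need $k\Theta<m$ in the vertex case, and $k\Theta\leq m$ in the edge case.

Pairing $y$ with the sum of all the vertices gives
$$\sum_v\pr yv=\pr\xc y+y_{t_1}+y_{t_2}-y_{v_0}+y_{v_l}=\pr\xc y-\frac{k\Theta}p+y_{v_l},$$
by \eqref{cramer}. In the vertex case the left side is $1$ and $y_{v_l}=m/p$. So $\pr\xc y=1+(k\Theta-m)/p$, and Proposition \ref{shape} gives $k\Theta<m$.

In the edge case the left side is $0$ and $y_{v_l}=-m/p$, so $\pr\xc y=(k\Theta+m)/p$. Pair $y$ with $v_{j+1}+\dots+v_l$, and use $y_{v_j}-y_{v_{j+1}}=y^2$. This gives
$$\sum_{i>j}(w_{v_i}-2)\,y_{v_i}=-1+y^2+\frac mp .$$
Let $\xi\in\B$ agree with $-\xc$ on $v_{j+1},\dots,v_l$ and with $\xc$ on the other vertices. Then
$$\pr\xi y=\frac{k\Theta+m}{p}+2-2y^2-\frac{2m}p=1-\frac1p+\frac{k\Theta-m}p .$$
Proposition \ref{shape} now gives $k\Theta\leq m$.
\end{proof}

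\begin{lem}\label{sphere}
We have $Y'\cong S^3$.
\end{lem}

\begin{proof}
Reverse the orientations of $Y$ and $Y'$ if necessary, so that the slope on $\kappa'$ is positive. Apply the rational surgery formula \cite{OSRational} in the spin structure, which has label $i=(p+1)/2$. The mapping cone involves the complexes $A_s$ with $s=\lfloor(i+pt)/2\rfloor$ for $t\in\Z$. By Lemma \ref{genus}, all of these have $|s|\geq g(\kappa')$. So $HF^+(Y,i)\cong HF^+(Y')$, with gradings shifted by the correction term of the spin structure on $S^3_{p/2}(\text{unknot})$. This shift is $0$ or $-\frac12$.

Thus $Y'$ is an $L$-space, and $|d(Y')|\leq1$ by Lemma \ref{diffs}. The only Seifert fibred homology sphere $L$-spaces are $S^3$ and the two orientations of the Poincar\'e sphere \cite{Rustamov}. The latter have $d=\pm2$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{surgery}]
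Orient $Y$ so that the slope is positive. Theorem \ref{rational} excludes $e(Y)=\pm1$, and Theorem \ref{IM} covers $e(Y)\leq-2$ and $e(Y)\geq3$. Suppose that $e(Y)=2$. By Lemma \ref{sphere}, $Z$ is the exterior of a torus knot in $S^3$. So $\kappa'$ is a torus knot or a cable of one, and $Y=S^3_{\pm p/2}(\kappa')$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The implication (1)$\Rightarrow$(2) is Montesinos's theorem. The implication (3)$\Rightarrow$(1) is Torisu's: one crossing change turns the third tangle into the zero tangle, and what is left is the unknot.

Assume (2). By Theorem \ref{surgery}, $\Sigma(K)$ is a half-integral surgery on a torus knot or a cable of one. The rest of the argument is as in \cite{Torisu}. By \cite{Gordon}, since $\Sigma(K)$ is a small Seifert space, it is the $(2km\pm1)/(2k^2)$-surgery on some $T(a_1,a_2)$, up to orientation. Here $\gcd(k,m)=1$, and $k=1$ when there is no cabling. By \cite{Moser}, this manifold has the Seifert invariants of the double branched cover of
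$$M\left(\frac{b_1}{a_1},\frac{b_2}{a_2},\frac{2k^2}{2kj\mp1}\right),\qquad a_1b_2+a_2b_1=-1,\quad j=ka_1a_2-m .$$
These invariants determine a Montesinos knot of length three up to reflection \cite[Chapter 12]{BZ}. Torisu form is preserved by reflection, so (3) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pretzel}]
After reordering, Torisu form says that for some integer $b$,
$$\frac1{p_1}+\frac1{p_2}-b=\pm\frac1{p_1p_2},\qquad\frac{1+bp_3}{p_3}=\frac{2k^2}{2kj\pm1}.$$
The second equation makes $b$ odd, and the first then gives $|b|=1$. After a reflection, $b=1$. So $(p_1-1)(p_2-1)\in\{0,2\}$, and $\{p_1,p_2\}=\{2,3\}$. In the second equation the numerator and denominator differ by one, so $2k(k-j)\in\{0,\pm2\}$. As $\gcd(j,k)=1$, we get $|k|=1$ and $p_3=-3$. Conversely, $P(2,3,-3)=M(\frac12,-\frac23,\frac23)$ has Torisu form.
\end{proof}

\subsection{Examples}

The knot $M(-\frac12,\frac13,\frac8{37})$ has Torisu form with $k=2$ and $j=9$. Its determinant is $11$, and its cover has $e=2$, with legs $[2]$, $[2,2]$ and $[2,2,2,3,3,2]$. The vector $y=v_5^*$ has square $6/11$. It gives $k=2$ and $m=3$, so $\kappa'$ is the $(2,3)$-cable of the trefoil.

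By contrast, consider $M(-\frac12,\frac13,\frac8{33})$. Up to orientation, its cover is the $15/8$-surgery on the right-handed trefoil. This is an $L$-space with the linking form of a $15/2$-surgery. But $33=4j\pm1$ forces $j=8$, which is not coprime to $k=2$, and no other pair of tangles satisfies the first condition of Torisu form. So this knot does not have unknotting number one.

\section{Further Remarks}\label{s:remarks}

We have not proved Conjecture \ref{conj} in full. What remains is exactly the set of knots satisfying \eqref{nonL}. It includes some of the pretzel knots with $p+q=2,4$ from \cite{BGS}.

Our argument uses the $L$-space hypothesis in three essential ways. It makes $\kappa$ fibred and $\zeta$ tight. It gives $n\geq2g-1$, and hence $K_X\cdot S<0$. Finally, it supplies the short covectors of Section \ref{s:prelim}. Without it, the reduced Floer homology of $\Sigma(K)$ offers a different obstruction, which Lidman \cite{Lidman} recently applied to the Montesinos knot $11n102$. We do not know how to make that obstruction work for the whole of the region \eqref{nonL}.

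Theorem \ref{surgery} identifies the manifold $Y$, and not the knot $\kappa$. We have not shown that $\kappa$ itself is a torus knot or a cable of one.

\end{document}
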